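\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Cone}{Cone}

\title{A short proof of the Scott--Swarup theorem for hyperbolic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1\to H\to G\to Q\to 1$ be an exact sequence of hyperbolic groups, where $H$ is a closed surface group, or $H$ is free and $Q$ is convex cocompact. We give a short proof of the theorem of Dowdall--Kent--Leininger, Mj--Rafi and Dowdall--Taylor that finitely generated subgroups of infinite index in $H$ are quasiconvex in $G$. A pigeonhole argument in the Cayley graph, valid for every hyperbolic $H$, reduces the theorem to a statement about one automorphism. Beyond textbook facts, the proof uses only the existence of train track maps, and only when $H$ is free.
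\end{abstract}

\maketitle

\section{Introduction}

Throughout, $1\to H\to G\xrightarrow{\,p\,}Q\to 1$ is an exact sequence of word-hyperbolic groups. A \emph{surface group} is the fundamental group of a closed hyperbolic surface. An automorphism is \emph{atoroidal} if no positive power fixes the conjugacy class of a nontrivial element. An automorphism of a free group is \emph{fully irreducible} if no positive power fixes the conjugacy class of a nontrivial proper free factor.

\begin{theorem}\label{main}
Suppose that $H$ is a surface group, or that $H$ is free and every element of infinite order in $Q$ induces a fully irreducible outer automorphism of $H$. Then every finitely generated subgroup $K$ of infinite index in $H$ is quasiconvex in $G$.
\end{theorem}

This contains the main theorem of Mj and Rafi \cite[Theorem 1.1]{MR} in full. They assume that $Q$ is convex cocompact. For free $H$ this means that orbit maps from $Q$ to the free factor complex are quasi-isometric embeddings. The conjugacy class of a nontrivial proper free factor then has finite stabilizer in $Q$, so elements of infinite order are fully irreducible. (The variants for rays and punctured surfaces, \cite[Theorems 1.2 and 1.3]{MR}, are not treated here.)

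\subsection*{Previous proofs}
The case $Q=\mathbb Z$ is due to Scott and Swarup \cite{SS} for surface groups and to Mitra \cite{Mit99} for free groups; see also Ghosh \cite{Gho}. For general convex cocompact $Q$, I know of three proofs.
\begin{itemize}
\item Dowdall, Kent and Leininger \cite{DKL} proved the surface case. They use the width theorem of Kent and Leininger \cite{KL} and Scott's subgroup separability theorem.
\item Mj and Rafi \cite{MR} proved both cases. They use the Cannon--Thurston map and its description by ending laminations \cite{Mit98,Mit97}. They then need theorems of Minsky, Klarreich and Scott for surfaces, and of Bestvina--Reynolds, Reynolds and Dowdall--Kapovich--Taylor for free groups.
\item Dowdall and Taylor \cite{DT} independently proved the free case. They use the geometry of Outer space and of the co-surface graph, and a width theorem for free group extensions.
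\end{itemize}

\subsection*{What is new}
Our proof uses none of these tools. Its new ingredient is the following theorem, in which $H$ is any hyperbolic group.

\begin{theorem}\label{reduction}
Let $K$ be a quasiconvex subgroup of $H$ that is not quasiconvex in $G$. Then there are an infinite finitely generated subgroup $L\le K$ and an element $t\in G$ such that $tLt^{-1}\le L$ and $p(t)$ has infinite order.
\end{theorem}

The other ingredient is a known fact about one automorphism; compare \cite[Proposition 2.4]{BFH}. We prove it in Section \ref{sec:one}, so that even the case $Q=\mathbb Z$ is not assumed.

\begin{proposition}\label{one}
Let $\phi$ be an atoroidal automorphism of a surface group $H$, or an atoroidal fully irreducible automorphism of a finitely generated free group $H$. Every nontrivial finitely generated subgroup $L\le H$ with $\phi(L)\le L$ has finite index.
\end{proposition}

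\begin{proof}[Proof of Theorem \ref{main}]
Finitely generated subgroups of free groups and surface groups are quasiconvex in them. Suppose $K$ is not quasiconvex in $G$. Take $L$ and $t$ from Theorem \ref{reduction}, and put $\phi(h)=tht^{-1}$. If $\phi^k(h)=aha^{-1}$ with $a,h\in H$, $h\ne1$ and $k\ge1$, then $h$ and $a^{-1}t^k$ generate a copy of $\mathbb Z^2$, which is impossible in a hyperbolic group. So $\phi$ is atoroidal. If $H$ is free, $\phi$ is also fully irreducible, by hypothesis. By Proposition \ref{one}, $L$ has finite index in $H$. Hence so does $K$, a contradiction.
\end{proof}

Theorem \ref{reduction} also answers a case of Swarup's question whether finite height implies quasiconvexity (see \cite{Mit04}). Recall that $K$ has \emph{finite height} in $G$ if there is a bound on the number of distinct cosets $Kg_i$ for which $\bigcap_i g_i^{-1}Kg_i$ can be infinite.

\begin{corollary}\label{height}
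If $K$ is quasiconvex in $H$ and has finite height in $G$, then $K$ is quasiconvex in $G$.
\end{corollary}

\begin{proof}
Otherwise Theorem \ref{reduction} gives $L\le t^{-k}Kt^k$ for all $k\ge0$, and the cosets $Kt^k$ are distinct.
\end{proof}

To my knowledge Theorem \ref{reduction} and Corollary \ref{height} are new, as is the replacement of convex cocompactness by full irreducibility in Theorem \ref{main}. I do not know whether that replacement admits further examples.

\subsection*{Sources of ideas}
The plan of finding bounded pieces far out in $G$ and applying the pigeonhole principle is modelled on the Thurston--Canary covering theorem \cite{Can}. Our fans are finite versions of Mitra's ladders \cite{Mit98}, and Lemma \ref{contract} is a form of the flaring property of Bestvina and Feighn \cite{BF}. The groups $L_i$ below were suggested by Rauzy graphs in symbolic dynamics.

\section{Notation and textbook facts}

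Fix finite symmetric generating sets $S_H\subset S$ of $H$ and $G$, and give $Q$ the generating set $p(S)$. Let $d$ be the word metric on $G$. The map $p$ is $1$-Lipschitz, and an edge path in $Q$ lifts to an edge path in $G$ through any prescribed point above it.

The cosets $gH=Hg$ are the \emph{fibres}. Each is a copy of the Cayley graph of $H$, with metric $\rho(x,y)=|x^{-1}y|_{S_H}$. A \emph{fibre geodesic} is a geodesic for $\rho$. Left multiplication by $H$ preserves $d$ and $\rho$, and is simply transitive on each fibre. Since balls in $G$ are finite, there is an increasing function $\theta\colon\mathbb N\to\mathbb N$ with
\[
d\le\rho\le\theta(d)\quad\text{on every fibre.}
\]
Paths are regarded as sequences of vertices. Constants are positive integers, and may always depend on $G,H,K$ and the generating sets. Fix $\delta$ so that geodesic quadrilaterals in a fibre are \emph{$\delta$-slim}: each side is within $\rho$-distance $\delta$ of the union of the other three.

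We use the following facts about hyperbolic groups. For the first three, see \cite[III.H.1.7, III.$\Gamma$.3.6, III.$\Gamma$.2.18]{BrH}.
\begin{enumerate}
\item[(F1)] Quasigeodesics are uniformly Hausdorff close to geodesics with the same endpoints. Hence quasigeodesic triangles are uniformly slim.
\item[(F2)] A subgroup is quasiconvex if and only if it is finitely generated and undistorted.
\item[(F3)] There are only finitely many \emph{cone types} $\Cone(q)=\{v\in Q:|qv|=|q|+|v|\}$, $q\in Q$.
\item[(F4)] Let $K$ be quasiconvex in $H$ and let $\pi\colon H\to K$ be a nearest point projection for $\rho$. There is $A$ such that, if $\rho(\pi x,\pi y)>A$, then every fibre geodesic $[x,y]$ passes within $\rho$-distance $A$ of both $\pi x$ and $\pi y$.
\end{enumerate}
To see (F4), let $\epsilon$ be the quasiconvexity constant. A point of $[\pi x,\pi y]$ within $\delta$ of $[x,\pi x]$ is within $2\delta+\epsilon$ of $\pi x$, and likewise for $y$. All other points of $[\pi x,\pi y]$ are within $\delta$ of $[x,y]$.

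\section{Proof of Theorem \ref{reduction}}

Let $K$ be quasiconvex in $H$ but not in $G$. We find a long fibre geodesic, with endpoints in $K$, that shrinks to a point when pushed along a geodesic of $Q$. At each stage we take the subgroup generated by the elements of $K$ that make the segment overlap itself. These subgroups decrease, and there are only boundedly many of them up to conjugacy in $G$. So one is conjugate into itself.

\subsection{Distortion gives a shrinking segment}
Let $1=q_0,q_1,\dots,q_n$ be a geodesic in $Q$. A \emph{$C$-lift} of it is a sequence of points $x_i\in p^{-1}(q_i)$ with $d(x_i,x_{i+1})\le C$. It is a quasigeodesic, since
\[
|i-j|\le d(x_i,x_j)\le C|i-j|.
\]
A \emph{$C$-fan} is a sequence of fibre geodesics $\alpha_i\subset p^{-1}(q_i)$ such that $\alpha_n$ is a single point and consecutive terms are at Hausdorff $d$-distance at most $C$. Its \emph{base} is $\alpha_0\subset H$. Every point of a $C$-fan lies on a $C$-lift contained in the fan.

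\begin{lemma}\label{span}
For every $C$ there is $C'$ with the following property. If $(x_i)$ and $(y_i)$ are $C$-lifts of the same geodesic and $x_n=y_n$, then any fibre geodesics $[x_i,y_i]$ form a $C'$-fan.
\end{lemma}

\begin{proof}
Right multiplication by $g=x_i^{-1}x_{i+1}$ maps the fibre over $q_i$ to the fibre over $q_{i+1}$, and moves points a $d$-distance at most $C$. It is uniformly bi-Lipschitz for $\rho$, because conjugation by $g$ is one of finitely many automorphisms of $H$. So it takes $[x_i,y_i]$ to a uniform $\rho$-quasigeodesic from $x_{i+1}$ to $y_ig$. Since $\rho(y_ig,y_{i+1})\le\theta(2C)$, the lemma follows from (F1) in $H$.
\end{proof}

\begin{lemma}\label{wide}
For some $C$, there are $C$-fans whose bases are arbitrarily long and have endpoints in $K$.
\end{lemma}

\begin{proof}
For each $g\in G$, choose a $1$-lift, ending at $g$, of a geodesic from $1$ to $p(g)$. Let $b(g)\in H$ be its initial point, and put $r(g)=\pi(b(g))$. Then $r\colon G\to K$ is the identity on $K$. If $\rho(r(g),r(g'))$ were bounded over adjacent $g,g'\in G$, then $\rho$ would be at most a constant times $d$ on $K$, and $K$ would be quasiconvex in $G$ by (F2). So there are adjacent $g,g'$ with $\rho(r(g),r(g'))$ as large as we like. By (F4), $\rho(b(g),b(g'))$ is then large too.

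Let $(x_i)_{i\le n}$ and $(x'_i)_{i\le n'}$ be the lifts chosen for $g$ and $g'$. We may assume $n\le n'\le n+1$. Then $d(x_n,x'_n)\le2$. In particular $n\ge1$, since $x_0$ and $x_0'$ are far apart. As $Q$ is hyperbolic, the geodesics $p(x_i)$ and $p(x'_i)$ are within a uniform distance $c\ge2$ at each time $i\le n$. Choose $y_i$ in the fibre of $x_i$ with $d(y_i,x'_i)\le c$, taking $y_0=x'_0$ and $y_n=x_n$. Then $(x_i)$ and $(y_i)$ are $(2c+1)$-lifts of the same geodesic, and Lemma \ref{span} gives a fan with base $[b(g),b(g')]$.

By (F4), this base contains points within $A$ of $r(g)$ and $r(g')$. Take lifts in the fan starting at these two points, and replace their initial points by $r(g)$ and $r(g')$. Applying Lemma \ref{span} again gives a $C$-fan with base $[r(g),r(g')]$, where $C$ is independent of $g$ and $g'$.
\end{proof}

Fix this $C$. The next lemma is where slim triangles in $G$ are used.

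\begin{lemma}\label{contract}
There are $N$ and $D$ such that any two $C$-lifts $(x_i)$, $(y_i)$ contained in a $C$-fan satisfy
\[
\rho(x_{i+N},y_{i+N})\le\tfrac12\rho(x_i,y_i)+D\qquad(0\le i\le n-N).
\]
\end{lemma}

\begin{proof}
The tails $(x_j)_{j\ge i}$ and $(y_j)_{j\ge i}$ end at the same point. Together with a $d$-geodesic from $x_i$ to $y_i$ they form a triangle in $G$, which by (F1) is $\kappa$-slim for some $\kappa=\kappa(C)$. Put $D=\theta(\kappa+C\kappa)$ and $N=2D+\kappa+1$.

Suppose first that $\rho(x_i,y_i)\le2D$. The third side lies within $2D$ of $x_i$, whereas $d(x_i,x_{i+N})\ge N$. So $x_{i+N}$ is not within $\kappa$ of that side, and must be within $\kappa$ of some $y_j$. Projecting to $Q$ gives $|j-(i+N)|\le\kappa$. Hence $d(x_{i+N},y_{i+N})\le\kappa+C\kappa$, and $\rho(x_{i+N},y_{i+N})\le D$.

In general, cut the part of $\alpha_i$ between $x_i$ and $y_i$ into at most $\rho(x_i,y_i)/(2D)+1$ pieces of length at most $2D$. Choose a $C$-lift in the fan through each cut point, and add up the bounds.
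\end{proof}

\subsection{Overlaps}
Take a fan from Lemma \ref{wide} and keep every $N$th term: $\beta_i=\alpha_{iN}$ for $0\le i\le n/N$. No constant below depends on the fan. Put $B=\max(CN,2D)$. Then $\beta_{i+1}$ lies within $d$-distance $B$ of $\beta_i$. Following lifts backwards and using Lemma \ref{contract}, we find for any $x,y\in\beta_{i+1}$ points $x',y'\in\beta_i$ with
\begin{equation}\label{expand}
d(x,x')\le B,\qquad d(y,y')\le B,\qquad \rho(x',y')\ge2\rho(x,y)-B.
\end{equation}

Put $B'=\theta(2B+\delta)+\delta+1$ and $R=B+2B'$. Say that a set $W\subset H$ \emph{overlaps at level $i$} if $\beta_i$ has a subsegment $\sigma$ of length $R$ such that, for every $h\in W$, each point of $h\sigma$ is within $\rho$-distance $\delta$ of $\beta_i$.

\begin{lemma}\label{persist}
If $W$ overlaps at level $i+1$, then it overlaps at level $i$.
\end{lemma}

\begin{proof}
Let $x,y$ be the endpoints of $\sigma\subset\beta_{i+1}$, and take $x',y'$ as in \eqref{expand}. The subsegment $\tau$ of $\beta_i$ between $x'$ and $y'$ has length at least $2R-B=R+2B'$. Choose a subsegment $\sigma'\subset\tau$ of length $R$ at distance at least $B'$ from both ends of $\tau$.

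Let $h\in W$. The points $hx'$ and $hy'$ are within $d$-distance $B+\delta+B$ of $\beta_i$. So they can be joined to $\beta_i$ by fibre geodesics of length at most $\theta(2B+\delta)$. These two short geodesics, $h\tau$, and a subsegment of $\beta_i$ form a quadrilateral. By the choice of $B'$, each point of $h\sigma'$ is more than $\delta$ from the two short sides. It is therefore within $\delta$ of $\beta_i$.
\end{proof}

Let $L_i$ be the subgroup generated by those $k\in K$ for which $\{k\}$ overlaps at level $i$. By Lemma \ref{persist},
\[
K\ge L_0\ge L_1\ge L_2\ge\cdots.
\]

\begin{lemma}\label{orbits}
There is $M$, independent of $i$ and of the fan, such that $\beta_i$ meets at most $M$ orbits of $L_i$.
\end{lemma}

\begin{proof}
Since $K$ is quasiconvex in $H$, there is a fixed finite set $E\subset H$ such that $KE$ contains every point within $\rho$-distance $\delta$ of $\beta_0$.

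Orient $\beta_i$. Each vertex, except the last $R$, starts a subsegment of length $R$, which spells a word over $S_H$. Let $\sigma_1,\dots,\sigma_s$ be all the subsegments spelling one given word. Then $\sigma_a=h_a\sigma_1$ for some $h_a\in H$. The set $\{h_1,\dots,h_s\}$ overlaps at level $i$, and hence at level $0$. In particular there is a single point $z\in\beta_0$ such that, for every $a$, we have $h_az\in Ke_a$ for some $e_a\in E$.

If $e_a=e_b$, then $h_ah_b^{-1}$ lies in $K$. It takes $\sigma_b$ to $\sigma_a$, so it lies in $L_i$. Thus the initial vertices of $\sigma_1,\dots,\sigma_s$ lie in at most $|E|$ orbits of $L_i$. Take $M=|E|\,|S_H|^R+R$.
\end{proof}

\subsection{The pigeonhole argument}
Choose any $u_i\in\beta_i$, and put $P_i=u_i^{-1}L_iu_i\le H$. Form a graph with vertex set $L_i\beta_i$ by joining points at $\rho$-distance at most $\delta$. It is connected, because $\beta_i$ is connected and comes within $\delta$ of $k\beta_i$ for each defining generator $k$ of $L_i$. By Lemma \ref{orbits}, every vertex is within $M$ edges of the orbit $L_iu_i$. Approximating the vertices of a path by points of this orbit shows that $L_i$ is generated by elements that move $u_i$ at most $2M+1$ edges. Thus $P_i$ is generated by elements of $S_H$-length at most $(2M+1)\delta$. So all the $P_i$ belong to one finite list $\mathcal P$ of finitely generated subgroups, independent of the fan.

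Let $m$ be $|\mathcal P|$ times the number of cone types of $Q$. The base $\alpha_0$ lies within $d$-distance $Cj$ of $\alpha_j$, and balls in $G$ are finite. So, as the length of the base tends to infinity, so do $n$ and the length of $\alpha_j$ for each fixed $j$. We may therefore choose the fan so that $\beta_0,\dots,\beta_m$ exist and are as long as we like. Lemma \ref{orbits} gives $|P_i|=|L_i|\ge|\beta_i|/M$. Since $\mathcal P$ is finite, we may thus assume that $P_0,\dots,P_m$ are infinite.

There are $i<j\le m$ with $P_i=P_j$ and $\Cone(p(u_i))=\Cone(p(u_j))$. Put $L=L_i$ and $t=u_ju_i^{-1}$. Then
\[
tLt^{-1}=u_jP_ju_j^{-1}=L_j\le L.
\]

That $p(t)$ has infinite order follows from the usual cone type argument. Write $p(u_i)=q$ and $p(u_j)=qv$. These are distinct points, in this order, on a geodesic from $1$, so $v\ne1$ and $|qv|=|q|+|v|$. Suppose $|qv^k|=|q|+k|v|$. Then $|v^k|=k|v|$ and $v^k\in\Cone(q)=\Cone(qv)$, so $|qv^{k+1}|=|q|+(k+1)|v|$. By induction $v$ has infinite order, and so does $p(t)=qvq^{-1}$. This proves Theorem \ref{reduction}.\qed

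\section{Proof of Proposition \ref{one}}\label{sec:one}

\subsection{Surface groups}
We first show that $\phi(L)=L$, by the ascending chain argument of Takahasi and Higman. Suppose $L$ is generated by $s$ elements, and let $U$ be the increasing union of the groups $\phi^{-k}(L)$, $k\ge0$. If $U$ has finite index in $H$, it is finitely generated. Otherwise it is the fundamental group of a noncompact surface, and so is free. Its rank is then at most $s$, since $s+1$ basis elements would lie in some $\phi^{-k}(L)$, which would map onto $\mathbb Z^{s+1}$. In either case $U$ is finitely generated, so $U=\phi^{-k}(L)$ for some $k$. As $\phi(U)=U$, we get $\phi(L)=L$.

Suppose $L$ has infinite index. Let $H$ act on $\mathbb H^2$ by deck transformations. Since $L$ is finitely generated and has no parabolics, $L\backslash\mathbb H^2$ is a compact convex core together with a finite, nonzero number of funnels. (The core is a closed geodesic if $L$ is cyclic.) So the intervals of $\partial\mathbb H^2$ complementary to the limit set of $L$ form a finite, nonzero number of $L$-orbits, and each has infinite cyclic stabilizer in $L$.

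The automorphism $\phi$ induces a homeomorphism $\partial\phi$ of $\partial H=\partial\mathbb H^2$ with $\partial\phi\circ h=\phi(h)\circ\partial\phi$. It preserves the limit set of $L$, and so permutes these intervals. Hence $\phi$ permutes the finitely many $L$-conjugacy classes of generators of their stabilizers. This contradicts the assumption that $\phi$ is atoroidal.\qed

\subsection{Free groups}
By Bestvina and Handel \cite[Theorem 1.7]{BH}, a fully irreducible automorphism is represented by a train track map with irreducible transition matrix. In the universal cover this says the following. The group $H$ acts freely, minimally and cocompactly on a simplicial tree $T$, and there is a map $f\colon T\to T$ with $f(hx)=\phi(h)f(x)$ such that:
\begin{enumerate}
\item[(a)] for every $k\ge0$, the map $f^k$ takes each edge homeomorphically onto an edge path;
\item[(b)] for any edges $e,e'$, some $f^k(e)$ contains an $H$-translate of $e'$.
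\end{enumerate}
Call the segments $f^k(e)$ \emph{tiles}. Let $T_L$ be the minimal $L$-invariant subtree of $T$. It contains the axis of each nontrivial element of $L$, and $L\backslash T_L$ is a finite graph. The first two steps below are standard arguments; compare \cite[Proposition 4.5]{BH} and \cite[Section 4]{Kap}.

\smallskip
\emph{Step 1. For every $n$, the tree $T_L$ contains a tile $f^n(e)$.}

Take $1\ne w\in L$ and an edge path $e_1\cdots e_s$ from a vertex $x$ to $wx$. The tiles $f^k(e_1),\dots,f^k(e_s)$ cover the segment from $f^k(x)$ to $\phi^k(w)f^k(x)$. This segment contains a fundamental domain of the axis of $\phi^k(w)\in L$. Since $\phi$ is atoroidal, the elements $\phi^k(w)$ are pairwise nonconjugate, so their translation lengths tend to infinity. Thus, for large $k$, some $f^k(e_j)$ meets $T_L$ in a segment as long as we like. For $k\ge n$, the tile $f^k(e_j)$ is a concatenation of tiles $f^n(e)$, whose lengths are bounded in terms of $n$. So one of these lies in $T_L$.

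This also shows that there are arbitrarily long tiles. By (a) and (b), the length of $f^k(e)$ tends to infinity for every edge $e$.

\smallskip
\emph{Step 2. The equivalence relation on edges of $T$ generated by lying in a common tile has only one class.}

Each class forms a subtree. The group $H$ permutes the classes with finitely many orbits, and $f$ maps each class into a class. So there are a class $Y$, an element $h\in H$ and $k\ge1$ with $f^k(Y)\subset hY$. Then $Y$ contains arbitrarily long tiles, so it is infinite.

Let $F$ be the stabilizer of $Y$. An element taking an edge of $Y$ to an edge of $Y$ lies in $F$, so $F\backslash Y\to H\backslash T$ is injective on edges. Hence $F\backslash Y$ is finite and $F\ne1$. Moreover $H\backslash T$ is obtained from $F\backslash Y$ by identifying vertices and attaching edges, so $F$ is a free factor of $H$. The group $\phi^k(F)$ preserves $f^k(Y)$, and hence the class $hY$. Thus $\phi^k(F)\le hFh^{-1}$. Nested free factors of the same rank are equal, so full irreducibility gives $F=H$. By minimality, $Y=T$.

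It follows that the transition matrix is aperiodic. Indeed, if its period is $\ell$, the edges can be labelled by $\mathbb Z/\ell$, using every label, so that $f$ adds $1$ to labels. Labels are constant on tiles, so $\ell=1$. Therefore, for all large $k$, every tile $f^k(e)$ contains a translate of every edge.

\smallskip
\emph{Step 3. The set $H/L$ is finite.}

For a tile $\tau$, let
\[
Z(\tau)=\{hL\in H/L:\ \tau\subset hT_L\}.
\]
This set is finite: for a fixed edge $e\subset\tau$, distinct cosets $hL\in Z(\tau)$ give edges $h^{-1}e$ with distinct images in $L\backslash T_L$. Clearly $Z(h\tau)=hZ(\tau)$, and $\tau\subset\tau'$ implies $Z(\tau')\subset Z(\tau)$.

Choose a tile $\tau_0$ for which $\mu=|Z(\tau_0)|$ is least. By aperiodicity there is $n$ such that every tile $f^k(e)$ with $k\ge n$ contains a translate of $\tau_0$. All these tiles therefore have $|Z(f^k(e))|=\mu$. By Step 1, $\mu\ge1$.

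If $e$ is an edge of a tile $f^k(e')$, then $Z(f^{n+k}(e'))\subset Z(f^n(e))$. Both sets have $\mu$ elements, so they are equal. Hence $Z(f^n(e))$ is the same for all edges $e$ of a tile, and by Step 2 it is the same for all edges of $T$. Since $Z(f^n(he))=\phi^n(h)Z(f^n(e))$ for all $h\in H$, this finite nonempty subset of $H/L$ is $H$-invariant. It is therefore all of $H/L$.\qed

\end{document}
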